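\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{Optimal Chain Decoding for Any Number of Users, and the Exact Feedback Rate It Requires for One Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michelusi, Popovski and Zorzi showed that chain decoding is an optimal way for one secondary user (SU) to retransmit its packets alongside one primary user (PU) with stop-and-wait ARQ, given seven-valued feedback in each slot. We extend their theorem to any number of PUs, any number of SUs with a common receiver, and general retransmission protocols. One causal protocol, which uses no coding, no channel statistics and about one feedback bit per transmission, attains the throughput of the best non-causal scheme with arbitrary coding across packets. The only hypothesis is a locality condition. It holds for every channel sequence if there is one PU with a deadline, for every access policy if any number of PUs have deadlines and the fading is Rayleigh, and for every stationary system. The hypothesis cannot be removed: with two PUs, the non-causal throughput can be close to one while every causal throughput is close to zero. For the original two-user system with independent links, and for access policies that treat all buffered slots alike, we also find the optimal throughput at every feedback rate. This gives the least feedback rate at which the chain decoding throughput is achievable.
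\end{abstract}

\section{Introduction}
A primary user (PU) that employs automatic repeat request (ARQ) places the same interfering signal in several slots. The receiver of a secondary user (SU) can store these slots and cancel the signal from all of them once it has been decoded. If the SU also repeats some packets, each cancellation may enable further ones. Michelusi, Popovski and Zorzi \cite{CD} call this \emph{chain decoding} (CD). Their main result \cite[Theorem 1]{CD} is that four rules for choosing the SU packet are throughput optimal under any access policy, even against a choice made with knowledge of the future. Channel access and packet selection can therefore be designed separately.

These rules keep retransmitting one packet, the \emph{root}, from which the useful part of the buffer can be decoded. In a larger network there may be no such packet.

\begin{example}\label{ex:two}
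The SU sends S1, S2 and S3 in slots 1, 2 and 3. One PU sends P in slots 1 and 3, and another sends Q in slots 2 and 3. Suppose that the only possible decoding steps are to obtain P from S1, Q from S2, and S3 from P and Q together. Neither S1 nor S2 alone releases another SU packet. The receiver can nevertheless acknowledge S3, which it has not decoded, and request both S1 and S2 again. \qed
\end{example}

We build on this observation to prove three results.

First, we give a protocol that is optimal for any number of PUs and SUs (Theorem~\ref{thm:main}). It is compared with all schemes that code across packets, linearly or not, with full knowledge of the future. It needs only a locality condition, which covers selective-repeat ARQ, overlapping ARQ sessions and channels with memory (Lemma~\ref{lem:local}). In the model of \cite{CD} the condition always holds, and the recurrence assumption used in the proof in \cite{CD} is no longer needed.

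Second, we show that the same statement without any hypothesis is false. With two PUs, the ratio of the best causal throughput to the best non-causal throughput can be arbitrarily small (Theorem~\ref{thm:counter}).

Third, we determine how much of the feedback assumed in \cite{CD} is necessary. Under Assumption~\ref{ass} below, Theorem~\ref{thm:fb} gives the optimal throughput at every feedback rate. Unlike on an erasure channel, coding cannot in general replace feedback, and ordinary acknowledgments of decoded packets do not increase the throughput.

The closest subsequent work is \cite{M18}, which adopts the CD rules and finds the optimal access policy in closed form for one backlogged PU and one SU. Cancellation within an ARQ window is studied in \cite{BIC} for one SU and in \cite{JZ} for several. Cancellation across slots in uplink random access is analyzed in \cite{NOMA}.

Several of our tools come from elsewhere. Acknowledging a packet before decoding it was proposed for network coding in \cite{SSM}. It was applied to collisions in \cite{PSM}, where each collision is a linear equation and the cut-set bound is attained. The virtual decoding of \cite{CD} is a related idea. We also use backward decoding \cite{WM}, multilevel coding \cite{IH}, and the random covering argument of rate-distortion theory \cite{CT}.

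Sec.~\ref{sec:model} gives the model, Sec.~\ref{sec:seed} defines seed sets, and Sec.~\ref{sec:opt} states the optimization problem. The protocol and its optimality are in Sec.~\ref{sec:prot}. Sec.~\ref{sec:fb} treats limited feedback, Sec.~\ref{sec:num} evaluates an example, and Sec.~\ref{sec:concl} concludes. Proofs are collected in the appendices.

\section{System Model}\label{sec:model}
There are $K\ge0$ PUs and $M\ge1$ SUs. The SUs have a common receiver, SUrx. Slots are numbered $1,2,\dots$, and $[N]=\{1,\dots,N\}$. Each user sends at most one packet per slot, at a fixed rate and power.

\subsection{PU system}
The PUs may follow any queueing, access and retransmission protocols. They are oblivious to the SUs: their behavior and performance depend on which SUs transmit, but not on the contents of the SU packets.

\subsection{SU system}
\subsubsection{Access policy and environment}
An access policy decides causally which SUs transmit in each slot. A \emph{transmission} is a pair $(n,m)$ such that SU $m$ transmits in slot $n$. The \emph{environment} $\omega$ consists of the signal-to-noise ratios (SNRs), the labels of the PU packets and the SU access decisions, in all slots. SUrx knows $\omega$ up to the current slot.

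\subsubsection{Decoding within a slot}
SUrx stores all slots and cancels every signal whose content it knows. Let $B$ be the set of signals left in a slot, with rates $R_i$ and SNRs $\gamma_i$. A subset $S\subseteq B$ can be decoded, with the rest treated as noise, if
\begin{equation}\label{eq:mac}
\sum_{i\in S'}R_i<\log_2\left(1+\frac{\sum_{i\in S'}\gamma_i}{1+\sum_{i\in B\setminus S}\gamma_i}\right)
\quad\text{for all nonempty }S'\subseteq S.
\end{equation}
This rule is \emph{monotone}: cancelling more signals never prevents a packet from being decoded. As in \cite{CD}, signals from different slots are not soft-combined.

For one PU signal and one SU signal, (\ref{eq:mac}) gives the seven outcomes of \cite{CD}. In outcomes 1, 2, 3 and 4, SUrx decodes both packets, the SU packet only, the PU packet only, and neither, respectively; knowing one packet does not change whether the other can be decoded. In outcomes 5, 6 and 7, nothing is decoded directly, and we call the slot \emph{buffered}. In outcome 5 the PU packet yields the SU packet but not conversely. In outcome 6 the reverse holds. In outcome 7 each packet yields the other.

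\subsubsection{Packet schemes}
Each SU has a supply of data packets, which are independent and uniform in a finite field $\mathbb F_q$. The secondary terminals share a random variable $U$. The data, $U$ and $\omega$ are independent.

A \emph{scheme} specifies the content of each transmission, an element of $\mathbb F_q$. The content may be any function of the sender's data, $U$, $\omega$, and the SU contents decoded by SUrx in earlier slots. This allows arbitrary feedback. The scheme is \emph{causal} if it uses $\omega$ only through the earlier slots and the current access decisions. A \emph{dummy} is a transmission with a fixed content, known to SUrx.

\subsubsection{Decoding across slots}
After each slot, SUrx repeats the following steps until neither applies.
\begin{itemize}
\item \emph{Decoding:} apply (\ref{eq:mac}) to a stored slot.
\item \emph{Inference:} if a transmission has the same content for all data consistent with what has been decoded, declare it known.
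\end{itemize}
Decoding has priority, and other ties are broken by a fixed rule. Inference includes the recognition of dummies and repeated packets, as well as erasure decoding. The \emph{view} is the sequence of SU contents obtained by decoding steps. A data packet is \emph{recovered} if it has the same value for all data consistent with the view.

\section{Chain Decoding and Seed Sets}\label{sec:seed}
Fix weights $w_1,\dots,w_M\in[0,1]$, with $w_1=1$ if $M=1$. A packet or transmission of SU $m$ has weight $w_m$, and $w(\cdot)$ denotes total weight.

Let $V(I)$ be the set of transmissions in a finite set of slots $I$. For $A\subseteq V(I)$, suppose that SUrx is given the contents of $A$ and then performs only decoding steps, in the slots of $I$, with no PU packet known initially. Let $c_I(A)$ be the set of transmissions that it finally knows. By monotonicity, this set does not depend on the order of the steps, and it grows with $A$ and with $I$.

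\begin{definition}
A \emph{seed set} of $I$ is a set $A\subseteq V(I)$ with $c_I(A)=V(I)$. We put
\[
F(I)=\max\{w(V(I)\setminus A):A\text{ is a seed set of }I\},\qquad F_N=F([N]),
\]
and call a maximizer an \emph{optimal} seed set. A transmission $v$ is \emph{audible} in $I$ if $v\in c_I(V(I)\setminus\{v\})$. An SU is audible in $I$ if one of its transmissions is.
\end{definition}

Every transmission outside a seed set is audible. For disjoint $I$ and $I'$, the union of two seed sets is a seed set of $I\cup I'$, so
\begin{equation}\label{eq:super}
F(I\cup I')\ge F(I)+F(I').
\end{equation}

\begin{example}\label{ex:one}
Let $M=1$, and suppose that at most one PU packet occurs in $I$. Let $u=|c_I(\emptyset)|$, and let $n_5,n_6,n_7$ count the buffered slots with each outcome. Call $I$ \emph{critical} if $n_6+n_7>0$ and the PU packet is not decoded when $A=\emptyset$.

If $I$ is not critical, seeds release no further transmission, so $F(I)=u$. If it is critical, the PU packet is decoded exactly when a transmission with outcome 6 or 7 is supplied. All transmissions with outcome 5 or 7 then follow. With $\chi$ denoting an indicator,
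\begin{equation}\label{eq:one}
F(I)=u+\chi(I\text{ critical})\,\big[n_5+n_7-\chi(n_6=0)\big].
\end{equation}
This is the contribution of one ARQ cycle to the CD throughput in \cite[Theorem 2]{CD}. \qed
\end{example}

\section{Performance Metrics and Optimization Problem}\label{sec:opt}
Let $r_{m,N}$ be the number of data packets of SU $m$ recovered by the end of slot $N$, and let $W_N=\sum_mw_mr_{m,N}$. The throughput is $\liminf_N\E[W_N]/N$. The design problem is to maximize it over access policies and causal schemes, subject to any given constraints on the PU performance.

The non-causal optimum can be found exactly at every horizon.

\begin{lemma}\label{lem:ub}
Every scheme satisfies $\E[W_N\mid\omega]\le F_N$. For each $N$, some non-causal scheme attains equality.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ub}.
\end{proof}

Divide time into \emph{frames} $j=1,2,\dots$, where frame $j$ consists of $j^5$ \emph{blocks} of $j$ slots each. Let
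\[
\Delta_N=F_N-\sum_{\text{blocks }I\subseteq[N]}F(I).
\]
By (\ref{eq:super}), $0\le\Delta_N\le MN$.

\begin{definition}
The environment is \emph{local} if $\E[\Delta_N]=o(N)$.
\end{definition}

The PUs have \emph{deadline} $D$ if all copies of each PU packet lie within $D$ consecutive slots. A slot is \emph{dead} if none of its signals can be decoded even when all the others are known. A \emph{cut} is a boundary between slots such that no PU packet occurs in non-dead slots on both sides. The start of slot 1 is a cut.

\begin{lemma}\label{lem:local}
Each of the following conditions implies locality.
\begin{enumerate}
\item[(a)] There is one PU and it has a deadline. The channel sequence, the order of its retransmissions and the SU access decisions are arbitrary.
\item[(b)] The expected distances from slot $n$ to the nearest cuts on its two sides are bounded uniformly in $n$. This holds under every access policy if any number of PUs have a deadline and the links have independent Rayleigh fading, i.i.d.\ over time. It also holds for one backlogged PU that repeats each packet until success, if the conditional success probability is bounded away from zero.
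\item[(c)] The environment is stationary, in the sense that the law of $F(I)$ for an interval $I$ depends only on $|I|$. More generally, its law is absolutely continuous with respect to such a law.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

\section{Seed Retransmission Protocol}\label{sec:prot}
Each SU keeps a \emph{queue} and a \emph{repair list}, both initially empty. An SU is \emph{enabled} in a block of frame $j$ if it was audible in at least $j^4$ earlier blocks of that frame. Using $U$, each block of frame $j$ is independently made a \emph{probe} with probability $1/j$, and is \emph{ordinary} otherwise. The access policy decides who transmits, and four rules decide what is sent.

\begin{description}
\item[\bf R1)] In an ordinary block, each transmission of an enabled SU carries a packet removed from its queue, or a new data packet if the queue is empty. The other SUs send dummies.
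\item[\bf R2)] At the end of an ordinary block, SUrx chooses an optimal seed set $A$ of that block. It acknowledges the data packets sent outside $A$, whether or not it has decoded them. The data packets sent in $A$ join their senders' queues.
\item[\bf R3)] In a probe, one SU and one slot are chosen uniformly at random. If that SU transmits in that slot, it sends the first packet of its repair list, if there is one, and removes it upon delivery. All other transmissions are dummies.
\item[\bf R4)] At the end of a frame, each SU that was enabled in some block of it replaces its repair list by its queue, and empties the queue.
\end{description}

Rules R1 and R2 are selective-repeat ARQ with early acknowledgments. They make a whole frame decodable, in reverse order, from the few packets left in the queues. Rules R3 and R4 deliver those packets. The enabling condition keeps an SU that is rarely audible from blocking the others with packets that it could not repair. The feedback used by these rules is one bit per transmission, plus one bit per SU and block to report audibility.

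\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that, for all $K$, $M$ and weights, every realization $\omega$ and every $N$, the seed retransmission protocol satisfies
\begin{equation}\label{eq:main}
\E[W_N\mid\omega]\ \ge\ F_N-\Delta_N-cM^3N^{6/7}.
\end{equation}
In every local environment, its throughput is $\liminf_N\E[F_N]/N$, which is the maximum over all schemes, including coded and non-causal ones.
\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The PU performance does not depend on the scheme. The decoupling principle of \cite{CD} therefore extends as follows.

\begin{corollary}
Suppose that every access policy gives a local environment. Then the design problem reduces to maximizing $\liminf_N\E[F_N]/N$ over the access policies that meet the PU constraints. Any solution, combined with R1--R4, is optimal.
\end{corollary}

\begin{remark}
The system of \cite{CD} falls under Lemma~\ref{lem:local}(a). Access policies there may depend on past packet labels. Generating those labels fictitiously reproduces the same access process, so such policies are covered. The proof in \cite[Appendix B]{CD} also assumes that a certain event, which releases the root, occurs infinitely often. Some such assumption is needed for the CD rules. If both users always transmit, each PU packet is sent twice and every outcome is 7, those rules have throughput zero. Theorem~\ref{thm:main} gives $1/2$, because dummies start the chain.
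\end{remark}

Locality cannot be dropped, even if the fading is i.i.d.\ and the PUs have a deadline.

\begin{thm}\label{thm:counter}
For each $\eta\in(0,1/2)$ there is an environment with one SU, two PUs, deadline $2$ and i.i.d.\ fading in which a non-causal scheme has throughput $1-\eta$, while every causal scheme satisfies $\limsup_N\E[W_N]/N\le\eta+\eta^2$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\section{Throughput under Limited Feedback}\label{sec:fb}
We now return to the system of \cite{CD}: one SU, and one stop-and-wait PU with deadline $D$. A \emph{cycle} is the interval from the first transmission of a PU packet until it is acknowledged or dropped. A slot outside all such intervals is a cycle by itself. Cycles have at most $D$ slots. By overhearing the PU feedback, the SU knows the position of the current slot in its cycle \cite[Lemma 1]{CD}.

The \emph{coarse history} lists the access decisions, the PU feedback and the outcomes at SUrx, except that it does not say which of 5, 6 and 7 occurred in a buffered slot. The \emph{type} $\theta$ of a cycle is its part of the coarse history. There are finitely many types.

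\begin{assumption}\label{ass}
The fading is i.i.d.\ over time, and the links into SUrx are independent of the links into the PU receiver and of the PU's own randomness. The access policy depends only on the past coarse history and on independent randomness. For each $\theta$, the number of cycles of type $\theta$ in $[N]$, divided by $N$, converges in probability to a constant $\alpha_\theta$.
\end{assumption}

For instance, the three access modes in \cite{M18} are to stay idle, to stay idle until the PU packet is decoded, and to transmit always. Each depends only on the coarse history.

Let $\upsilon_s,\upsilon_p,\upsilon_{sp}$ be the probabilities of outcomes 5, 6 and 7. Given the entire coarse history, the outcomes of the buffered slots are i.i.d., with probabilities proportional to these numbers. Write $\E_\theta$ for the resulting expectation over the outcomes $y$ of a cycle of type $\theta$.

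A causal scheme of horizon $N$ has \emph{feedback rate} $\rho$ if, besides its data, $U$, its access decisions and the PU feedback, the SU uses only messages from SUrx whose full transcript $\Phi$ has entropy at most $\rho N$ bits. Any feedback consumed by the access policy is not counted in $\rho$. Let $T_N(\rho)$ be the supremum of $\E[W_N]/N$ over these schemes.

For an ordering $\pi$ of the transmissions in a cycle $I$, let $g(y,\pi)$ be the number of transmissions $v$ with $v\in c_I(\{v':v'\text{ precedes }v\text{ in }\pi\})$. As in Example~\ref{ex:one}, $g=u$ if the cycle is not critical. In a critical cycle,
\begin{equation}\label{eq:g}
g(y,\pi)=u+\#\{\text{buffered 5s and 7s that follow the first buffered 6 or 7 in }\pi\}.
\end{equation}
By (\ref{eq:one}), $\max_\pi g=F(I)$. With $\E_\pi$ denoting the average over all orderings, define
\[
\Lambda(\lambda)=\sum_\theta\alpha_\theta\,\E_\theta\!\left[\log_2\E_\pi 2^{\lambda g(y,\pi)}\right],\qquad
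T_{\rm CD}=\sum_\theta\alpha_\theta\,\E_\theta\!\left[\max_\pi g(y,\pi)\right].
\]
Thus $T_{\rm CD}$ is the throughput in \cite[Theorem 2]{CD}.

\begin{thm}\label{thm:fb}
Under Assumption~\ref{ass}, for every $q$ and every $\rho\ge0$,
\begin{equation}\label{eq:T}
\lim_{N\to\infty}T_N(\rho)=T(\rho)\triangleq\inf_{\lambda>0}\frac{\rho+\Lambda(\lambda)}{\lambda}.
\end{equation}
The limit is unchanged if the SU is also given, free of charge, the coarse history and, after each slot, the list of transmissions that SUrx knows. Moreover, $T(\rho)=T_{\rm CD}$ if and only if $\rho\ge\rho^*$, where
\begin{equation}\label{eq:rho}
\rho^*=\sum_\theta\alpha_\theta\,\E_\theta\!\left[\chi(\text{critical})\log_2\frac{n_5+n_6+n_7}{n_6+n_7\chi(n_6=0)}\right]\le\frac{\log_23}{3}.
\end{equation}
\end{thm}
\begin{proof}
See Appendix~\ref{app:fb}.
\end{proof}

In particular, $T(0)=\Lambda'(0)$ is obtained by averaging $g$ over orderings instead of maximizing it. The useful content of the feedback is a description of a good ordering in each cycle.

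\section{Numerical Results}\label{sec:num}
Suppose that both users always transmit and that every cycle has two slots. The ordering matters only when both slots are buffered and have different outcomes. The worse ordering then loses one packet. The number of such cycles per slot is $\kappa=\upsilon_s\upsilon_p+\upsilon_s\upsilon_{sp}+\upsilon_p\upsilon_{sp}$, so
\[
\Lambda(\lambda)=\lambda T_{\rm CD}+\kappa\log_2\frac{1+2^{-\lambda}}2 .
\]
If $\kappa>0$, Theorem~\ref{thm:fb} gives
\[
\rho^*=\kappa,\qquad T(\rho)=T_{\rm CD}-\kappa\,h^{-1}(1-\rho/\kappa)\quad(0\le\rho\le\kappa),
\]
where $h$ is the binary entropy function on $[0,1/2]$.

Let the seven outcomes be equally likely. Sending only new packets, with cancellation inside each cycle as in \cite{BIC}, gives $36/98$ packets per slot. The optimum without feedback is $40/98$, and ordinary acknowledgments do not raise it. The CD throughput is $43/98$. The least feedback rate that achieves it is $3/49\approx0.061$ bits per slot, whereas reporting every outcome costs $\log_27\approx2.81$ bits per slot.

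\section{Conclusions}\label{sec:concl}
Retransmitting optimal seed sets attains the non-causal coded optimum in every local environment, for any number of users, and no causal scheme does so in all environments. For one PU and one SU under Assumption~\ref{ass}, the optimal throughput is known at every feedback rate.

These results concern the cancellation receiver of Sec.~\ref{sec:model}, with an unlimited buffer. We have not optimized the exponent $6/7$ or the cost of finding seed sets, and we do not give a finite-state solution of the access problem for several PUs. The feedback tradeoff remains open for larger networks and for access policies that distinguish the three buffered outcomes.

\appendices

\section{Proof of Lemma \ref{lem:ub}}\label{app:ub}
Fix $\omega$ and $U$. Let $Z$ be the set of transmissions obtained by decoding steps up to slot $N$, and put $A=V([N])\setminus Z$. Every inferred transmission lies in $A$. By monotonicity and induction on the steps of SUrx, everything it knows can be obtained from $A$ by decoding alone. Hence $Z\subseteq c_{[N]}(A)$, so $A$ is a seed set and $w(Z)\le F_N$.

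Reveal the view one entry at a time, listing jointly decoded packets in a fixed order. The entries already revealed determine which transmission comes next. If it belongs to SU $m$, its content is a function of the data of that SU. By induction, the data consistent with the revealed entries form a product set $S_1\times\dots\times S_M$, and the next entry changes only $S_m$. It multiplies the prior probability of $S_m$ by its own conditional probability. Since it takes at most $q$ values, $-\log_q\Prb(S_m)$ increases by at most one in conditional expectation.

At the end, $r_{m,N}$ data packets are constant on $S_m$, so $r_{m,N}\le-\log_q\Prb(S_m)$. Taking expectations and summing with weights,
\begin{equation}\label{eq:count}
\E[W_N\mid\omega,U]\le\E[w(Z)\mid\omega,U]\le F_N .
\end{equation}
For $M=1$, the same argument gives
\begin{equation}\label{eq:ent}
\E[W_N]\le H_q(\text{view}\mid\omega,U),
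\end{equation}
where $H_q$ is entropy in base $q$. Equality in the lemma is attained by sending dummies on an optimal seed set of $[N]$ and distinct data packets elsewhere. \qed

\section{Proof of Lemma \ref{lem:local}}\label{app:local}
Join two non-dead slots of $[N]$ if they share a PU packet. Decoding acts separately on the components of this graph, so $F_N$ is the sum of $F$ over the components. The same holds within each block. A component contained in one complete block therefore contributes nothing to $\Delta_N$. Hence $\Delta_N$ is at most $M$ times the number of slots that lie in the final incomplete block or in a component straddling a block boundary. The incomplete block has $O(N^{1/7})$ slots, and there are $O(N^{6/7})$ boundaries.

In case (a), each component involves at most one PU packet. The components straddling a given boundary thus contain at most $2D$ slots in total. In case (b), they lie between the nearest cuts on the two sides, so their expected total size is bounded. In both cases $\E[\Delta_N]=O(N^{6/7})$.

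For the first instance in (b), all links into SUrx are below their single-user thresholds with a fixed positive probability, independently across slots. Such a slot is dead, whoever transmits, and $D$ consecutive dead slots create a cut. For the second instance, each PU success creates a cut. In both instances the distances to the nearest cuts have uniformly geometric tails.

In case (c), first let the law be stationary, and put $f(\ell)=\E[F_\ell]\le M\ell$. By (\ref{eq:super}), $f$ is superadditive, so $f(\ell)/\ell$ converges by Fekete's lemma. The block lengths tend to infinity, and the complete blocks cover $N-o(N)$ slots. Therefore $\E[\Delta_N]=f(N)-\sum_If(|I|)=o(N)$. It follows that $\Delta_N/N\to0$ in probability. This remains true under any absolutely continuous law, and bounded convergence completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
Fix $\omega$. This determines the blocks in which each SU is audible or enabled. Let $J\ge1$ be the number of frames completed by slot $N$. Frame $j$ has $j^6$ slots, so $J^7\le7N$.

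\subsection{Backward decoding}
All queues are empty at the start of frame $j$. If a queue has length $Q$ before an ordinary block in which its SU transmits $n\le j$ times, its length afterwards is at most $\max\{Q-n,0\}+n=\max\{Q,n\}$. Hence each queue holds at most $j$ packets at the end of the frame.

Call the frame \emph{released} if SUrx has recovered all these remaining packets by slot $N$. We claim that it then knows every transmission in the ordinary blocks of the frame.

Consider these blocks from last to first. Each transmission in the seed set of the current block is either a dummy or carries a packet that joined a queue. Such a packet was sent in a later ordinary block of the frame, or was still in the queue at the end. In each case it is known. By the definition of a seed set, the whole block is then known, which proves the claim.

An acknowledged packet is never sent again. Consequently, $W_N$ is at least the total weight acknowledged in released frames.

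\subsection{Acknowledged weight}
Consider an ordinary block $I$ in which every audible SU is enabled. The transmissions outside its seed set are audible, so they all carry data. The weight acknowledged in $I$ is therefore $F(I)$.

Frame $j$ has at most $Mj^4$ blocks in which some SU is audible but not enabled. Its expected number of probes is $j^4$. Since $F(I)\le Mj$, the expected weight acknowledged in the frame is at least
\begin{equation}\label{eq:ack}
\sum_{I\text{ in frame }j}F(I)-M(M+1)j^5 .
\end{equation}

\subsection{Probability of release}
Suppose that SU $m$ is enabled in frame $i$, and next in frame $j$, where $i<j\le J$. The repair list installed at the end of frame $i$ has at most $i$ packets. It is not replaced before the end of frame $j$.

SU $m$ is audible in at least $j^4$ blocks of frame $j$. Each of them, independently and with probability at least $1/(Mj^2)$, is a probe that selects an audible transmission of $m$. All other transmissions in that probe are dummies, so it delivers a packet from the list unless the list is already empty.

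In an infinite sequence of trials with success probability $1/(Mj^2)$, the mean time to obtain $i$ successes is $iMj^2$. By Markov's inequality, the list fails to be delivered with probability at most $iMj^2/j^4\le M/i$.

At most $M$ of the frames $1,\dots,J$ are the last one in which some SU is enabled. By the union bound, any other frame $i$ fails to be released with probability at most $M^2/i$. Frame $i$ acknowledges weight at most $Mi^6$. The expected weight acknowledged in complete but unreleased frames is thus at most
\begin{equation}\label{eq:lost}
M^2J^6+M^3\sum_{i\le J}i^5 .
\end{equation}

The complete blocks of frame $J+1$ contribute at most $M(J+1)^6$ to $F_N-\Delta_N$. Combining this with (\ref{eq:ack}) and (\ref{eq:lost}),
\[
\E[W_N\mid\omega]\ge F_N-\Delta_N-5M^3(J+1)^6 .
\]
This proves (\ref{eq:main}). The last assertion of the theorem follows from Lemma~\ref{lem:ub}. \qed

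\section{Proof of Theorem \ref{thm:counter}}\label{app:counter}
\subsection{Construction}
The PU packet $P_n$ is sent in slots $n$ and $n+1$, by one PU for odd $n$ and by the other for even $n$. The SU always transmits, with content $X_n$ in slot $n$. All rates are 1, and both PUs have SNR $5/4$ at SUrx. The SU SNRs $Y_n$ are i.i.d. Slot $n$ is \emph{weak} ($Y_n=1/2$) with probability $\eta$, \emph{strong} ($Y_n=4$) with probability $\eta^2$, and \emph{medium} ($Y_n=2$) otherwise. Substitution in (\ref{eq:mac}) gives the following facts.
\begin{itemize}
\item If a slot contains two unknown PU packets, neither can be decoded there, even if $X_n$ is known. In that case $X_n$ can be decoded only if the slot is strong.
\item If a medium or strong slot contains at most one unknown PU packet, all its signals can be decoded.
\item In a weak slot, $X_n$ can never be decoded. A single unknown PU packet can be decoded there exactly when $X_n$ is known.
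\end{itemize}
Slot 1 contains only one PU packet. Sending dummies in weak slots and new data elsewhere therefore decodes every slot in turn. This gives throughput $1-\eta$.

\subsection{Upper bound for causal schemes}
Fix a causal scheme and a value of $U$. By the facts above, the known PU packets always form an initial segment. Let it be $P_1,\dots,P_L$ after slot $N$, where $0\le L\le N$. Then $X^L=(X_1,\dots,X_L)$ is known. Let $X_{\rm s}$ list the contents of the strong slots in $[N]$. Every decoded transmission is in a strong slot or in $[L]$. Thus, given $Y=(Y_1,\dots,Y_N)$, the view and $\Xi=(L,X^L,X_{\rm s})$ determine each other.

Put $i_n=-\log_q\Prb(X_n\mid X^{n-1},Y^{n-1})$. By causality, conditioning on all of $Y$ gives the same quantity. The conditional probability of a value of $\Xi$ is at most that of its prefix $X^L$, so
\begin{equation}\label{eq:low}
H_q(\Xi\mid Y)\ge\E\sum_{n\le L}i_n .
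\end{equation}

Let $n\le L$ be weak. Then $X_n$ was inferred before $P_n$ was decoded. At that moment, the view consisted only of entries of $X^{n-1}$ and $X_{\rm s}$. Any data giving the same $X^{n-1}$ and $X_{\rm s}$ lead to the same steps up to that moment, and hence to the same $X_n$.

For fixed $Y$, assign to each possible value $(\ell,x^\ell,x_{\rm s})$ of $\Xi$ the mass
\[
\frac{q^{-\#\{\text{strong slots in }[N]\}}}{N+1}\prod_{n\le\ell,\ n\text{ medium}}\Prb(x_n\mid x^{n-1},Y).
\]
These masses sum to at most one, because each coordinate of $x^\ell$ in a weak or strong slot is determined by the earlier coordinates and $x_{\rm s}$. Gibbs' inequality gives
\begin{equation}\label{eq:up}
H_q(\Xi\mid Y)\le\log_q(N+1)+\eta^2N+\E\sum_{n\le L,\ n\text{ medium}}i_n .
\end{equation}
Comparing (\ref{eq:low}) and (\ref{eq:up}),
\begin{equation}\label{eq:weak}
\E\sum_{n\le L,\ n\text{ weak}}i_n\le\eta^2N+\log_q(N+1).
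\end{equation}

Since $i_n$ is a function of the data and $Y^{n-1}$, the sums $\sum_{n\le t}i_n[\chi(n\text{ weak})-\eta]$ form a martingale. Also $\Prb(i_n>1+s)\le q^{-s}$, so its increments have bounded second moments. By Doob's $L^2$ inequality, its maximum absolute value over $t\le N$ has mean $O(\sqrt N)$. Applying this at $t=L$ and using (\ref{eq:weak}), we get $\E\sum_{n\le L}i_n\le\eta N+o(N)$. Now (\ref{eq:ent}) and (\ref{eq:up}) give $\E[W_N]\le(\eta+\eta^2)N+o(N)$. The error terms are uniform in $U$. \qed

\section{Proof of Theorem \ref{thm:fb}}\label{app:fb}
The function $\Lambda$ is finite, smooth and convex on $\mathbb R$, and $\Lambda(0)=0$. Hence $T(0)=\Lambda'(0)$ and $T(0)\le T(\rho)\le T_{\rm CD}$. By Assumption~\ref{ass} and the weak law of large numbers, the frequencies of cycles with each type and each outcome pattern converge in probability. They have the same limits in any subinterval of $[N]$ whose length is a fixed fraction of $N$.

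\subsection{Converse}
Fix $\lambda>0$ and a scheme, which may use the free information. For each possible transcript $\varphi$, consider the run in which the SU is fed $\varphi$ regardless of the channel, and SUrx bases its inferences on the same $\varphi$. The free information is still reported truthfully. On the event $\Phi=\varphi$, this is the true run.

Hide the outcomes of the buffered slots in the critical cycles completed by slot $N$. Let $\mathcal C$ consist of the data, $U$, the coarse history, all other outcomes, and the counts $(n_5,n_6,n_7)$ of these cycles. Given $\mathcal C$, the hidden outcomes are uniformly arranged within each cycle, independently across cycles.

For fixed $\varphi$, generate these arrangements during the run. Give each such cycle a uniformly shuffled deck of its hidden outcomes. Whenever SUrx infers the transmission in a slot whose outcome is still hidden, deal the top card to that slot. If the card is a 6 or a 7, deal the rest of the deck to the remaining buffered slots of the cycle in time order. Any cards left after slot $N$ are also dealt in time order.

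This procedure is well defined. Until a 6 or 7 is dealt in a cycle, its PU packet remains unknown and none of its buffered transmissions can be decoded, whatever the hidden outcomes are. Thus the run, including the lists sent to the SU, depends only on the cards already dealt. Each collection of arrangements arises from exactly one collection of deck orders, so the arrangements have the correct law.

For a critical cycle $k$, let $g_k$ be $u$ plus the number of 5s and 7s below the first 6 or 7 in its deck. For any other complete cycle, let $g_k=u$. At most $g_k$ transmissions of the cycle are obtained by decoding steps. By (\ref{eq:g}), the $g_k$ are conditionally independent, and each has the law of $g(y_k,\pi)$ for uniform $\pi$. Their sum $G_\varphi$ is a function of $\mathcal C$ and the arrangements, and
\[
\E[2^{\lambda G_\varphi}\mid\mathcal C]=\Psi\triangleq\prod_k\E_\pi2^{\lambda g(y_k,\pi)} .
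\]
Here $\Psi$ is determined by $\mathcal C$ and does not depend on $\varphi$.

Let $p(\varphi)=\Prb(\Phi=\varphi)$. Then
\[
\E\left[p(\Phi)\,2^{\lambda G_\Phi}/\Psi\right]\le\sum_\varphi p(\varphi)\,\E\left[2^{\lambda G_\varphi}/\Psi\right]=1 .
\]
By Jensen's inequality and bounded convergence,
\[
\lambda\E[G_\Phi]\le H(\Phi)+\E[\log_2\Psi]\le N\rho+N\Lambda(\lambda)+o(N).
\]
The first inequality in (\ref{eq:count}) gives $\E[W_N]\le\E[G_\Phi]+D$. Since $\lambda$ is arbitrary, $\limsup_NT_N(\rho)\le T(\rho)$.

\subsection{Achievability without feedback}
We use the fact that $s+r$ independent, uniformly random linear equations over $\mathbb F_q$ determine $s$ unknowns with probability at least $1-q^{-r}$. This follows from a union bound over the nonzero vectors. All coefficients are drawn using $U$.

For $j\le D$, let layer $j$ consist of the transmissions in the $j$th slot of their cycles. Call a transmission \emph{useful} if it can be decoded when the earlier transmissions of its cycle are known. The number of useful transmissions in layer $j$, divided by $N$, converges in probability to a constant $\beta_j$. Given the type, the buffered outcomes are exchangeable. By (\ref{eq:g}), the time order therefore has the same mean value of $g$ as a uniform order. Hence $\sum_j\beta_j=\Lambda'(0)$.

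Fix $\varepsilon>0$ and assign $\lfloor N\max\{\beta_j-\varepsilon,0\}\rfloor$ data packets to layer $j$. Each transmission of that layer carries a random linear combination of them. Once SUrx has recovered the data of the earlier layers, it infers all their transmissions. It then decodes the useful transmissions of layer $j$. With probability tending to one, these determine the data of layer $j$. Thus every throughput below $T(0)$ is achieved without feedback. The success of this code does not depend on the values of the data.

\subsection{Achievability with feedback}
Let $\rho>0$. If $T(0)=0$, then $g$ vanishes on all cycles of positive frequency, and there is nothing to prove. Otherwise, fix $0<t<T(\rho)$, an integer $B\ge1$ and an integer $B_0>1/T(0)$. Use $B+B_0$ consecutive intervals of length $\ell=\lfloor N/(B+B_0)\rfloor$.

\emph{Describing the orderings.} Put $\Lambda^*(x)=\sup_{\lambda\in\mathbb R}[\lambda x-\Lambda(\lambda)]$. For $x\ge T(0)$, the supremum may be restricted to $\lambda\ge0$. Hence $\Lambda^*(T(0))=0$ and $\Lambda^*(T(\rho))\le\rho$. By convexity, there are $x>t$ and $\rho'$ with $\Lambda^*(x)<\rho'<\rho$.

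We use the following case of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. If $\ell^{-1}\log_2\E[2^{\lambda S_\ell}]\to\Lambda(\lambda)$ for all real $\lambda$, with $\Lambda$ finite and differentiable, then
\[
\liminf_\ell\ \ell^{-1}\log_2\Prb(S_\ell>t\ell)\ge-\Lambda^*(x)\quad\text{for every }x>t.
\]

For each of the first $B$ intervals, use $U$ to draw $\lceil2^{\rho'\ell}\rceil$ independent candidates. A candidate assigns an independent uniform ordering to each cycle contained in the interval. Its score is the sum of $g$ over these cycles. Conditionally on $\omega$, the normalized logarithmic moment generating function of a score tends to $\Lambda$ whenever the cycle frequencies converge to their limits. Every subsequence has a further subsequence along which they do so almost surely. Since $\rho'>\Lambda^*(x)$, some candidate has score above $t\ell$, with probability tending to one.

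SUrx chooses a candidate with the highest score. Let layer $j$ now consist of the transmissions of rank $j$ in their cycles under this candidate. Let $s_j$ be the number of them not counted by $g$. SUrx feeds back the index of the candidate and $s_1,\dots,s_D$. This takes $\rho'\ell+O(\log\ell)$ bits per interval, so the feedback rate is at most $\rho$ for large $N$.

\emph{Encoding.} After each of the first $B$ intervals, the SU forms $s_j+\lceil\sqrt\ell\rceil$ random linear combinations of the contents of layer $j$, for each $j$. It adds the contents of the at most $2D$ transmissions in cycles cut by the ends of the interval. Call these packets the \emph{parities} of the interval.

The first interval carries new data. Each of the intervals $2,\dots,B$ carries the parities of its predecessor, followed by new data. The parities of interval $B$ are sent in the last $B_0$ intervals with the code that uses no feedback.

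Let $a\in[T_{\rm CD},1]$ be the limiting number of transmissions per slot. With probability tending to one, each interval has $a\ell+o(\ell)$ transmissions and produces at most $(a-t)\ell+o(\ell)$ parities. These fit in the next interval and leave room for at least $t\ell-o(\ell)$ new data packets. The last parities number at most $\ell$, so they are delivered because $B_0T(0)>1$.

\emph{Decoding.} Suppose that SUrx knows the parities of an interval and all its layers below $j$. It decodes the transmissions of layer $j$ counted by $g$. The parities determine the other $s_j$, except with probability at most $q^{-\sqrt\ell}$. It thus obtains the whole interval, including the parities of the preceding one.

Proceeding backward recovers all the data with probability tending to one. Hence $\liminf_NT_N(\rho)\ge tB/(B+B_0)$. Letting $B\to\infty$ and $t\uparrow T(\rho)$ proves (\ref{eq:T}).

\subsection{The threshold}
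By (\ref{eq:T}), $T(\rho)=T_{\rm CD}$ exactly when $\rho\ge\sup_{\lambda>0}[\lambda T_{\rm CD}-\Lambda(\lambda)]$. For each cycle, as $\lambda\to\infty$,
\[
\lambda\max_\pi g-\log_2\E_\pi2^{\lambda g}\ \uparrow\ -\log_2\Prb_\pi\big(g=\max_\pi g\big).
\]
The limit is zero in a non-critical cycle. In a critical cycle, (\ref{eq:g}) shows that an ordering is optimal exactly when its first buffered outcome is a 6 if $n_6>0$, and a 7 if $n_6=0$. This gives the formula in (\ref{eq:rho}). Finally, a cycle of $d$ slots contributes at most $\log_2d\le d(\log_23)/3$, which gives the bound. \qed

\end{document}
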